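\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{assumption}{Assumption}
\newcommand{\Th}{\vec{\Theta}_6}
\newcommand{\jump}{\rightsquigarrow}

\title{A Short Proof that the Directed $\Theta_6$-Graph\\ has Spanning Ratio 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Theta-6 graph $\Th(P)$ of a finite set $P\subset\mathbb{R}^2$ joins
each point to a nearest point in each of six cones around it. Bose, De Carufel,
Hill and Stuart (SoCG 2026) proved that its worst-case spanning ratio is exactly
$5$. Their upper bound rests on the infeasibility of more than twenty systems of
linear inequalities. We give a short, self-contained proof of the same bound,
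including its sharper form in the tipped hexagonal norm, with no linear
programming. The new observation is that, in a minimal counterexample, a certain
ray from the destination is a barrier to greedy routing. Two paths that go around
the destination in opposite directions then have total length at most ten times
the distance, so one of them is short enough.
\end{abstract}

\section{Introduction}

The \emph{spanning ratio} of a geometric graph is the largest factor by which the
length of a shortest path exceeds the Euclidean distance between its
ends~\cite{NS}. Theta-graphs, due to Clarkson~\cite{Cl} and to Keil and
Gutwin~\cite{KG}, keep this factor bounded with few edges. Each vertex divides
the plane into $k$ equal cones and sends one edge into each nonempty cone, to the
vertex whose projection on the bisector is nearest. For $k\ge7$, one finds a
short path by always taking the edge in the cone that contains the
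destination~\cite{RS}. For $k=6$ this \emph{greedy path} still arrives, but it
may first circle the destination many times.

If directions are ignored, the $\Theta_6$-graph is the union of two
triangular-distance Delaunay graphs~\cite{BGHI}, and each of these is a
$2$-spanner~\cite{Ch}. The directed graph is harder to analyse. Akitaya, Biniaz
and Bose~\cite{ABB} placed its spanning ratio between $4$ and $7$. Bose,
De Carufel, Hill and Stuart~\cite{BDHS} then showed that the answer is $5$, and
theirs is the only proof we know of. It argues by induction and compares two
paths from the source $s$ that wind around the destination $t$ in opposite
directions. Each path is cut off when it crosses a particular ray from $t$, and
the rest of the trip is paid for by induction. Balancing these two remainders
against the lengths of the paths leads to twenty linear systems. Four of them
need an additional path, and further systems arise in the side cases.

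We show that \emph{the ray is never crossed} (Lemma~\ref{lem:barrier}). If a
greedy edge $uv$ crossed it, we could apply induction on both sides of that edge,
once to reach $u$ and once to get from $v$ to $t$, and the result would already
be short enough. Thus there are no remainders. The competition between the two
paths is then captured by the single inequality~\eqref{eq:pair}, and adding four
instances of it gives the constant $5$. One case is left, in which the second
path may be blocked near $s$. Two direct estimates settle it.

Much of the framework comes from earlier work. Lemmas~\ref{lem:step}
and~\ref{lem:length} are versions of the greedy-path lemmas of~\cite{ABB}.
From~\cite{BDHS} we take the lower bound construction, the induction hypothesis,
the estimate in Lemma~\ref{lem:first}, the two paths and the idea that their
empty triangles confine each other, and the detour through the vertex $z$ in
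Section~\ref{sec:rest}. Our contribution is the barrier lemma and the summation
that replaces the case analysis. Everything that we use is proved below.

\section{Preliminaries}

Indices are taken modulo $6$. Let $n_k$ be the vector $(0,-1)$ rotated
counterclockwise by $k\pi/3$, and put
$\ell_k(v):=\frac{2}{\sqrt3}\langle v,n_k\rangle$. Then $\ell_{k+3}=-\ell_k$ and
$\ell_k=\ell_{k-1}+\ell_{k+1}$. From now on we use $(\ell_0,\ell_1)$ as
coordinates, so that
\[
\ell_2=\ell_1-\ell_0,\qquad \ell_3=-\ell_0,\qquad \ell_4=-\ell_1,\qquad
\ell_5=\ell_0-\ell_1,\qquad \|\cdot\|_2^2=\ell_0^2-\ell_0\ell_1+\ell_1^2 .
\]
The six open cones at the origin are $C^k:=\{\ell_{k-1}>0,\ \ell_{k+1}>0\}$, and
$R^k$ is the ray between $C^k$ and $C^{k+1}$. Apart from these rays, the
half-plane $\{\ell_k>0\}$ is $C^{k-1}\cup C^k\cup C^{k+1}$. The \emph{hexagonal
norm} and the \emph{tipped hexagonal norm} are
\[
|v|:=\max_k\ell_k(v)\qquad\text{and}\qquad
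N(v):=\tfrac12\max_k\,(\ell_k+\ell_{k+1})(v).
\]
Their unit disks are regular hexagons inscribed in and circumscribed about the
unit circle. Hence $N(v)\le\|v\|_2\le|v|\le|\ell_0(v)|+|\ell_1(v)|$. For
$v\in C^k$ we have
\begin{equation}\label{eq:norms}
|v|=\ell_k(v)\qquad\text{and}\qquad
2N(v)=\ell_k(v)+\max\{\ell_{k-1}(v),\ell_{k+1}(v)\}.
\end{equation}

As in~\cite{BDHS}, the finite vertex set $P$ is in \emph{general position}: no
two vertices have the same value of any $\ell_k$. A vertex $v$ is a
\emph{$k$-candidate} of a vertex $u$ if $u-v\in C^k$, that is, if
\[
\ell_{k-1}(v)<\ell_{k-1}(u)\qquad\text{and}\qquad\ell_{k+1}(v)<\ell_{k+1}(u).
\]
If $u$ has a $k$-candidate, the \emph{$k$-step} from $u$ is the edge $uv$ to the
$k$-candidate with the largest $\ell_k$. These steps are exactly the edges of
$\Th(P)$. A $k$-step decreases each of $\ell_{k-1},\ell_k,\ell_{k+1}$, and its
hexagonal length is $\ell_k(u)-\ell_k(v)$.

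Place a destination vertex at the origin. The \emph{greedy edge} from a vertex
$u\in C^k$ is its $k$-step, which exists because the destination is a
$k$-candidate. A \emph{greedy path} is a path of greedy edges; it need not
continue as far as the destination. Its \emph{tails} are all of its vertices but
the last. An edge \emph{crosses} $R^k$ if it has one end in $C^k$ and the other
in $C^{k+1}$. A maximum over an empty set is $0$.

\section{Lower Bound}

The following is the construction of~\cite{BDHS}, written in our coordinates:
three long edges followed by a zigzag.

\begin{lem}\label{lem:lower}
There are point sets $P$ in general position for which the spanning ratio of
$\Th(P)$ is arbitrarily close to $5$ or larger.
\end{lem}

\begin{proof}
For small $\eta>0$, let $\sigma:=1-\eta$ and $\rho:=\sigma-\eta^2$, and choose
$n$ with $\rho^n\le\eta$. Let $P$ consist of the following points, in this order:
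\[
s=(-1-6\eta,\,-1-5\eta),\quad r=(-\eta,\,-1-4\eta),\quad r'=(1+\eta,\,-\eta),
\quad p_0,\dots,p_n,\quad t=(0,0).
\]
Here $p_j=\rho^j(1,\sigma)$ for even $j$ and $p_j=\rho^j(\sigma,1)$ for odd $j$.
Both coordinates strictly decrease along $p_0,\dots,p_n,t$. The values of
$\ell_5$ at $s,r,r',p_j$ are $-\eta$, $1+3\eta$, $1+2\eta$, $(-\rho)^j\eta$.
Thus $P$ is in general position.

Take $k=3,4,5$ for $s,r,r'$ respectively, and $k=j\bmod2$ for $p_j$. The values
above show that all points after the given one are $k$-candidates of it, and
that the next point has the largest $\ell_k$ among them. So no edge skips forward
in the list, and every path from $s$ to $t$ uses all consecutive pairs.

As $\eta\to0$, the distance $\|s-t\|_2$ and the first three edge lengths tend to
$1$. Since $p_0-p_1=(2\eta-\eta^3,\eta^2)$, the zigzag has length
\[
\sum_{j<n}\|p_j-p_{j+1}\|_2=\frac{1-\rho^n}{1-\rho}\,\|p_0-p_1\|_2
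=\frac{1-\rho^n}{\eta+\eta^2}\,(2+o(1))\eta\longrightarrow2. \qedhere
\]
\end{proof}

\section{Upper Bound}\label{sec:upper}

Together with Lemma~\ref{lem:lower}, the next theorem shows that the worst-case
spanning ratio is $5$.

\begin{theorem}\label{thm:main}
Let $P$ be a finite set in general position. For all $s,t\in P$, the graph
$\Th(P)$ has a directed path from $s$ to $t$ of length at most
$5N(s-t)\le5\|s-t\|_2$.
\end{theorem}

We prove this with edges measured in the hexagonal norm, which only makes them
longer. From here on, \emph{length} and \emph{norm} refer to $|\cdot|$. We start
with three facts about greedy paths to a destination at the origin.

\begin{lem}\label{lem:step}
Let $uv$ be the greedy edge from $u\in C^k$.
\begin{enumerate}
\item[(a)] We have $\ell_k(v)\ge0$ and $|v|<|u|$. Either $v$ is the destination
or $v\in C^{k-1}\cup C^k\cup C^{k+1}$.
\item[(b)] If $v\in C^j$ with $j=k\pm1$, then every vertex $v'\in C^j$ with
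$|v'|\le|v|$ has $\ell_k(v')\le\ell_k(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The destination is a $k$-candidate, so $\ell_k(v)\ge0$, which locates $v$.
If $v\in C^j$, then $j\in\{k-1,k,k+1\}$ and $|v|=\ell_j(v)<\ell_j(u)\le|u|$.

(b) Say $j=k+1$. Then $\ell_{k+1}(v')\le\ell_{k+1}(v)<\ell_{k+1}(u)$ and
$\ell_{k-1}(v')<0<\ell_{k-1}(u)$. So $v'$ is a $k$-candidate of $u$, and $v$
maximizes $\ell_k$ among these.
\end{proof}

\begin{lem}\label{lem:length}
Suppose that some ray $R^j$ is crossed by no edge of a greedy path, except
possibly the last. Then the length of the path is at most $\sum_k M_k$, where
$M_k$ is the largest norm of a tail in $C^k$.
\end{lem}

\begin{proof}
Let $uv$ be an edge of the path with $u\in C^k$, and let $u'$ be the next tail in
$C^k$. We claim that $\ell_k(u')\le\ell_k(v)$. This is clear if $u'=v$.
Otherwise, say $v\in C^{k+1}$. The path cannot make a full turn, so the
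predecessor $v'$ of $u'$ also lies in $C^{k+1}$. Lemma~\ref{lem:step}(b) gives
$\ell_k(v')\le\ell_k(v)$, and the step from $v'$ decreases $\ell_k$. This proves
the claim. The lengths $\ell_k(u)-\ell_k(v)$ of the edges with tails in $C^k$
therefore telescope, and their sum is at most $M_k$ because $\ell_k(v)\ge0$.
\end{proof}

A path that does not cross $R^0$ sees the cones in the linear order
$C^1,C^2,\dots,C^6$, where $C^6=C^0$. The reflection in $R^0$, which exchanges
$\ell_k$ and $\ell_{1-k}$, reverses this order. We call it the \emph{mirror}.

\begin{lem}\label{lem:gate}
Consider a greedy path that starts in $C^1$ and does not cross $R^0$. Let $Y_k$
be the largest norm of its vertices in $C^k$. Then $Y_1\ge\dots\ge Y_6$. If
$2\le k\le5$ and $Y_{k+1}>0$, the path has a vertex $y^k\in C^k$ with
$\ell_{k+1}(y^k)>Y_{k+1}$ such that
\begin{equation}\label{eq:gate}
\ell_{k-1}(v)\le Y_k-Y_{k+1}\qquad\text{for all $v\in P\cap C^k$ with $|v|\le|y^k|$.}
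\end{equation}
Consider also a greedy path that starts in $C^6$ and does not cross $R^0$, and
define $X_k$ for it in the same way. Then $X_6\ge\dots\ge X_1$, and
\begin{equation}\label{eq:pair}
X_{k-1}+Y_{k+1}\le\max\{X_k,Y_k\}\qquad\text{for }2\le k\le5.
\end{equation}
\end{lem}

\begin{proof}
The first visits to the cones occur in order and norms decrease, so both
sequences are monotone. Let $w$ be the first vertex of the first path in
$C^{k+1}$, and let $y^k$ be the last vertex before $w$ at which the path enters
$C^k$. This entry is from $C^{k-1}$. Only $k$-steps occur between $y^k$ and $w$,
so $\ell_{k+1}(y^k)>\ell_{k+1}(w)=Y_{k+1}$. For $v$ as in~\eqref{eq:gate},
Lemma~\ref{lem:step}(b) gives
\[
\ell_{k-1}(v)\le\ell_{k-1}(y^k)=|y^k|-\ell_{k+1}(y^k)\le Y_k-Y_{k+1}.
\]

If $X_{k-1}=0$ or $Y_{k+1}=0$, then~\eqref{eq:pair} follows from monotonicity.
Otherwise the mirrored construction gives a vertex $x^k\in C^k$ on the second
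path with $\ell_{k-1}(x^k)>X_{k-1}$. By symmetry we may assume
$|x^k|\le|y^k|$. Now apply~\eqref{eq:gate} to $v=x^k$.
\end{proof}

Suppose that Theorem~\ref{thm:main} fails, and choose a violating pair $s,t$ with
$N(s-t)$ minimal. Put $t$ at the origin. After a rotation by a multiple of
$\pi/3$, we may write $s=(a,b)$ with $2N(s)=a+b$. Comparing $\ell_0+\ell_1$ with
$\ell_5+\ell_0$ and $\ell_1+\ell_2$ at $s$ shows that
\[
a\le2b\qquad\text{and}\qquad b\le2a .
\]
Every path from $s$ to $t$ is longer than $L:=\frac52(a+b)$.

A \emph{route} is a walk made of edges $u\to v$, each costing its length, and
\emph{jumps} $u\jump v$ between arbitrary vertices, each costing $5N(u-v)$. Jumps
from a vertex to itself are omitted.

\begin{obs}\label{obs:route}
Every route from $s$ to $t$, other than the single jump $s\jump t$, costs more
than $L$.
\end{obs}

Indeed, if such a route cost at most $L=5N(s)$, each of its jumps $u\jump v$
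would have $N(u-v)<N(s)$. By minimality, each jump could be replaced by a path
whose length is at most the cost of the jump.

The setup so far is invariant under the mirror, which exchanges $a$ and $b$. So
the next two lemmas also hold in mirrored form.

\begin{lem}\label{lem:first}
Suppose that $sy$ is a $0$-step and $\beta:=\ell_0(y)\ge0$. Then
\[
10\,\ell_1(y)>3a+5b+7\beta,\qquad\text{and hence}\qquad 7\beta<5b-3a .
\]
\end{lem}

\begin{proof}
The route $s\to y\jump t$ costs $a-\beta+5N(y)>L$, so
\begin{equation}\label{eq:first}
5\cdot2N(y)>3a+5b+2\beta .
\end{equation}
Since $\ell_0(y)\ge0$, by~\eqref{eq:norms} the number $2N(y)$ is one of
\[
2\ell_5(y)-\beta,\qquad \ell_5(y)+\beta,\qquad \ell_1(y)+\beta,\qquad
2\ell_1(y)-\beta .
\]
We know that $\ell_5(y)<a-b\le b$, that $\ell_1(y)<b$, and that $\beta<a$. So the
first number is at most $2(a-b)\le a$, and the next two are at most $b+\beta$.
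None of these three satisfies~\eqref{eq:first}. Substituting the fourth gives the
first claim, and $\ell_1(y)<b$ gives the second.
\end{proof}

\begin{lem}[Barrier]\label{lem:barrier}
No greedy edge $uv$ with $\ell_0(u)<a$ and $\ell_1(u)<b$ crosses $R^0$.
\end{lem}

\begin{proof}
Suppose that one does. By the mirror symmetry we may assume $u\in C^1$ and
$v\in C^0$. Write $u=(u_0,u_1)$, so that $0<u_0<u_1$. The edge $uv$ has length
less than $u_1$, and $N(v)\le|v|=\ell_0(v)<u_0$. Therefore
\begin{equation}\label{eq:cheap}
\text{the route $u\to v\jump t$ costs at most $u_1+5u_0$.}
\end{equation}
Since $s-u\in C^0\cup C^1$, the number $2N(s-u)$ is the value at $s-u$ of
$\ell_0+\ell_1$, $\ell_1+\ell_2$ or $\ell_5+\ell_0$. We take the first of these
that applies.

\smallskip\noindent\underline{Case $\ell_0+\ell_1$:}
The jump $s\jump u$ costs $L-\frac52(u_0+u_1)$. We can continue to $t$ at cost at
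most $\frac52(u_0+u_1)$, by the jump $u\jump t$ if $u_1\le2u_0$, and
by~\eqref{eq:cheap} otherwise. This contradicts Observation~\ref{obs:route}.

\smallskip\noindent\underline{Case $\ell_1+\ell_2$:}
Here $\ell_2(s-u)>\ell_0(s-u)>0$. The first inequality reads $2u_0-u_1>2a-b$, so
$u_1>2a-b$. Also, $u$ is a $1$-candidate of $s$, so the $1$-step from $s$ ends at
a vertex with $\ell_1\ge u_1$. The mirror of Lemma~\ref{lem:first} gives
$7u_1<5a-3b$. Together these yield $9a<4b$, contrary to $b\le2a$.

\smallskip\noindent\underline{Case $\ell_5+\ell_0$:}
The route $s\jump u\to v\jump t$ costs at most
\[
5(a-u_0)-\tfrac52(b-u_1)+u_1+5u_0=5a-\tfrac52b+\tfrac72u_1 .
\]
This must exceed $L$, so $7u_1>10b-5a$. Since $\ell_5(s-u)>\ell_1(s-u)>0$, the
vertex $u$ is a $0$-candidate of $s$. So the $0$-step from $s$ ends at a vertex
$y=(\beta,\gamma)$ with $\beta\ge u_0$ and $\gamma<b$, and Lemma~\ref{lem:first}
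applies to it. The route $s\to y\jump u\to v\jump t$ costs at most
\[
(a-\beta)+5\bigl(\beta-u_0+|\gamma-u_1|\bigr)+u_1+5u_0
=a+4\beta+u_1+5|\gamma-u_1| .
\]
If $u_1\le\gamma$, this is at most
\[
a+5b+4(\beta-u_1)<a+5b+\tfrac47\bigl((5b-3a)-(10b-5a)\bigr)=\tfrac{15}7(a+b)<L .
\]
If $u_1>\gamma$, it is at most
$a+4\beta+6b-5\gamma<\frac12(7b-a+\beta)<\frac72b<L$. Both contradict
Observation~\ref{obs:route}.
\end{proof}

We now break the symmetry and assume that $q:=a-b>0$. Thus $s\in C^6$ and
$L=5b+\frac52q$. Since $t$ is a $0$-candidate of $s$, the $0$-step $sy$ exists
and $\beta:=\ell_0(y)\ge0$. Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:small}
3q+7\beta<2b .
\end{equation}
It also gives $\ell_1(y)>\beta$, so $y\in C^1$ and $|y|<b$. The \emph{$y$-path}
is the greedy path from $y$ to $t$. All its vertices have norm less than $b$, so
by Lemma~\ref{lem:barrier} it does not cross $R^0$. Define $Y_1,\dots,Y_6<b$ for
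this path as in Lemma~\ref{lem:gate}. Adding the edge $sy$ and using
Lemma~\ref{lem:length}, we get
\begin{equation}\label{eq:Y}
L<(a-\beta)+Y_1+Y_2+\dots+Y_6 .
\end{equation}

Among the vertices of $C^6$ with $\ell_1\ge b$, let $z$ be the one of least norm.
Since $s$ is such a vertex, $b\le|z|\le a$. We finish the proof under the
following assumption, and treat the opposite case in Section~\ref{sec:rest}.

\begin{assumption}\label{asm}
Some vertex $g\in C^6$ has $|g|<|z|$ and $\ell_5(g)>q$.
\end{assumption}

The vertex $g$ is a $1$-candidate of $s$. So the $1$-step $sx$ exists, and
$\ell_1(x)\ge\ell_1(g)>0$. This edge has length less than $b$, and $x\in C^6$
with $|x|<a$ and $\ell_1(x)<b$. The \emph{$x$-path} is the greedy path from $x$
to $t$, stopped just before its first edge across $R^0$, if there is one. Define
$X_1,\dots,X_6<a$ for it as in Lemma~\ref{lem:gate}.

Every vertex of the $x$-path in $C^6$ has $\ell_1<b$. To see this, let $v$ be the
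first exception. Since $0$-steps decrease $\ell_1$, the path reaches $v$ from
$C^5$. Now $|g|<|z|\le|v|$, so Lemma~\ref{lem:step}(b) gives
$\ell_5(g)\le\ell_5(v)=|v|-\ell_1(v)<q$, contrary to Assumption~\ref{asm}.

\smallskip\noindent\underline{Case $X_3\ge b$:}
Then $X_4>Y_4$ and $X_5>Y_5$, so~\eqref{eq:pair} gives
$Y_5+Y_6\le(X_4-X_3)+(X_5-X_4)<q$. By~\eqref{eq:Y} we get $L<a+4b+q=5b+2q$, which
is false.

\smallskip\noindent\underline{Case $X_3<b$:}
Then $X_1<b$, so every vertex of the $x$-path in $C^6\cup C^1$ has $\ell_0<a$ and
$\ell_1<b$. By Lemma~\ref{lem:barrier} the path is not stopped early, and it
reaches $t$. Lemma~\ref{lem:length} gives $L<b+X_1+\dots+X_6$. Add this
to~\eqref{eq:Y} and apply~\eqref{eq:pair}:
\begin{align*}
2L&<a+b+(Y_1+Y_2)+(X_5+X_6)+\sum_{k=2}^5(X_{k-1}+Y_{k+1})\\
&\le a+b+2b+2a+(b+b+a+a)=5(a+b)=2L .
\end{align*}
This contradiction completes the proof under Assumption~\ref{asm}.

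\section{Remaining Case for Upper Bound Proof}\label{sec:rest}

Suppose that Assumption~\ref{asm} fails. A vertex of $C^6$ with norm less than
$|z|$ then has $\ell_5<q$, and it has $\ell_1<b$ by the choice of $z$. So it is a
$0$-candidate of $s$. By the definition of $y$,
\begin{equation}\label{eq:empty}
\text{every vertex of $C^6$ with norm less than $|z|$ has norm at most $\beta$.}
\end{equation}
In particular $Y_6\le\beta$, and~\eqref{eq:Y} gives $Y_5>L-a-4b=\frac32q$. Let
$w\in C^5$ be the vertex of the $y$-path with $|w|=Y_5$. We contradict
Observation~\ref{obs:route} with a route that first heads for $z$ and then for
$t$.

\paragraph{Heading for $z$.}
Write $z=(a-h,\,b+e)$. Then $h,e\ge0$ and $h+e=q-\ell_5(z)<q$. Follow the greedy
path from $s$ \emph{with destination $z$}, and stop at the first vertex $z'$ with
$\ell_0(z')\le\ell_0(z)$. Unless it is trivial, this path starts in $z+C^5$ at
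distance $h+e$ from $z$. Its tails lie in $z+C^5$, $z+C^0$ and $z+C^1$, so each
of its steps decreases $\ell_0$. A tail in $z+C^0$ is therefore within distance
$h$ of $z$. The same holds for a tail in $z+C^1$, since it comes after one in
$z+C^0$. By Lemmas~\ref{lem:step}(a) and~\ref{lem:length},
\[
|z'-z|\le h+e,\qquad\text{and the path from $s$ to $z'$ has length at most }3h+e .
\]

\paragraph{Heading for $t$.}
To \emph{finish} from a vertex $x$, follow the greedy path towards $t$ up to its
first vertex $f$ in $C^6\cup\{t\}$, and then jump to $t$. In this section, $X_k$
denotes the largest norm of a tail of this path in $C^k$. We claim that
\begin{equation}\label{eq:finish}
\text{if $\ell_0(x)<|z|$ and $X_2,X_3,X_4<b$, then finishing costs at most
$X_1+\dots+X_5+5\beta$.}
\end{equation}
Only the last edge can cross $R^0$, so by Lemma~\ref{lem:length} it suffices to
show that $|f|\le\beta$. If all tails lie in $C^1\cup C^5$, then every step
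decreases $\ell_0$, and $|f|=\ell_0(f)\le\ell_0(x)<|z|$. Otherwise
$|f|<b\le|z|$. In both cases~\eqref{eq:empty} proves the claim.

\medskip\noindent\underline{Case $z'\ne z$:}
We finish from $z'$, which has $\ell_0(z')<|z|$. Since $|z'-z|<q$, both
coordinates of $z'$ exceed $b-q>0$. So $z'\in C^6\cup C^1$, and
$X_1\le\ell_1(z')\le b+h+2e$. Also $\ell_2(z')<q$, because $\ell_2(z)<0$. The
first tail in $C^2$, if any, is reached by $1$-steps, which decrease $\ell_2$.
All tails in $C^3\cup C^4\cup C^5$ come after it. Hence $X_2,\dots,X_5<q<b$.
By~\eqref{eq:finish} and~\eqref{eq:small}, the whole route costs at most
\[
(3h+e)+(b+h+2e)+4q+5\beta\le b+8q+5\beta\le5b+\tfrac52q=L ,
\]
a contradiction.

\medskip\noindent\underline{Case $z'=z$:}
The vertex $w$ is a $1$-candidate of $z$, since $\ell_0(w)<b\le\ell_0(z)$ and
$\ell_5(w)>q\ge\ell_5(z)$. We take the $1$-step $zx$ and finish from $x$. We have
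\[
\ell_0(x)<\ell_0(z),\qquad \ell_5(x)>\ell_5(z)>0,\qquad
\ell_4(x)\le\ell_4(w)<Y_5 .
\]
So $x\in C^4\cup C^5\cup C^6$, and the edge $zx$ has length less than
$\ell_1(z)+Y_5$.

Let $v$ be the first tail in $C^4$, if there is one. Either $v=x$, or $v$ is
reached from $x$ by $5$-steps, which decrease $\ell_4$. Hence $X_4<Y_5$. All
tails in $C^1\cup C^2\cup C^3$ come after $v$, so their norms are also less than
$Y_5$. Thus~\eqref{eq:finish} applies. Moreover, for $k=2,3,4$, every tail in
$C^k$ has norm less than $Y_{k+1}<|y^k|$, and so satisfies~\eqref{eq:gate}. The
first tail in $C^{k-1}$ is reached by a $k$-step, which decreases $\ell_{k-1}$.
Therefore $X_{k-1}\le Y_k-Y_{k+1}$, and
\begin{equation}\label{eq:123}
X_1+X_2+X_3\le Y_2-Y_5 .
\end{equation}

Next we show that
\begin{equation}\label{eq:45}
X_4+X_5\le\ell_0(z)+\ell_5(z)+Y_4 .
\end{equation}
If $x\notin C^5$, this holds because $X_4,X_5<Y_5\le\min\{Y_4,\ell_0(z)\}$. If
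$x\in C^5$, then $X_5=\ell_0(x)+\ell_4(x)<\ell_0(z)+Y_5$, and it remains to see
that $X_4\le\ell_5(z)+Y_4-Y_5$. This is clear if $v$ does not exist. Otherwise
$\ell_1(v)>\ell_1(x)$, so $v$ is not a $1$-candidate of $z$. As
$\ell_0(v)<0<\ell_0(z)$, this forces $\ell_5(v)<\ell_5(z)$. Now~\eqref{eq:gate}
gives $X_4=\ell_5(v)+\ell_3(v)\le\ell_5(z)+Y_4-Y_5$, as required.

Finally, the $y$-path first reaches $C^2$ from $y$ by $1$-steps, so
$Y_4\le Y_2<\ell_2(y)<b-\beta$. Recall that
$\ell_1(z)+\ell_5(z)=\ell_0(z)=a-h$. By \eqref{eq:finish}, \eqref{eq:123},
\eqref{eq:45} and~\eqref{eq:small}, the whole route costs at most
\begin{align*}
&(3h+e)+\bigl(\ell_1(z)+Y_5\bigr)+(Y_2-Y_5)
 +\bigl(\ell_0(z)+\ell_5(z)+Y_4\bigr)+5\beta\\
&\qquad=2a+h+e+Y_2+Y_4+5\beta\ \le\ 4b+3q+3\beta\ \le\ 5b+\tfrac52q\ =\ L .
\end{align*}
This last contradiction proves Theorem~\ref{thm:main}. \qed

\end{document}
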